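\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,natbib,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{assumption}{subsection}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}_c}
\newcommand{\Fp}{\hat{\mathcal{F}}^{+}_c}
\newcommand{\Fm}{\hat{\mathcal{F}}^{-}_c}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{\bf Finite-Sample Valid and Asymptotically Smallest Confidence Regions for Combinations of Excursion Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

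\begin{abstract}
Imaging studies with several conditions often ask where a logical statement about the conditions holds, for instance where every signal exceeds a threshold. The established confidence regions for such sets rest on a limit theorem at one fixed signal. We construct regions for an arbitrary Boolean combination of excursion sets whose coverage is at least $1-\alpha$ for every sample size, every signal and every number of conditions, provided that the noise is sign-symmetric. They need no boundary estimate and no tuning parameter. Without symmetry they are asymptotically valid uniformly in the signal, and for transversal intersections they recover the threshold of the existing limit theorem. We then determine, with its exact constant, the smallest asymptotic volume of honest regions of any shape, and attain it with a weighted version that keeps the finite-sample guarantee. For noise of full support the constant also covers boundaries shared by several conditions, where it involves a maximum over the orders in which the conditions can switch. At such boundaries the existing theorem can prescribe regions smaller than any honest method can deliver.
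\end{abstract}

\noindent{\it Keywords: Excursion Sets, Confidence Regions, Conjunction Inference, Sign Flipping, Efficiency Bound}

\section{Introduction}

Many imaging studies record one spatial domain $S$ under several conditions, such as a brain during different tasks or a continent in different seasons. Each condition $i\in\M=\{1,\dots,M\}$ has an unknown signal $\mu^i$ and an excursion set $\{s\in S:\mu^i(s)\ge c\}$. The scientific question usually concerns a combination $\F$ of these sets, such as their intersection, union or symmetric difference. One then looks for data-based sets satisfying
\begin{equation}\label{goal}
\Prb\big[\Fp\subseteq\F\subseteq\Fm\big]\ge 1-\alpha .
\end{equation}
The \emph{gap} $\Fm\setminus\Fp$ is where the question remains undecided, and its volume measures the precision of the analysis.

Regions of this kind were developed for a single condition by \citet{MP}, \citet{SSS}, \citet{Bowring} and \citet{QP}. The central result for combinations is Theorem 2.1 of \citet{MSN}. For an intersection, it thresholds the smallest standardized estimate at $\pm a$ and shows that the coverage tends to $\Prb[H\le a]$, where
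\begin{equation}\label{H}
H=\sup_{s\in\partial\F}\Big|\min_{i\in I(s)}G^i(s)\Big|,\qquad I(s)=\{i:\mu^i(s)=c\},
\end{equation}
and $G$ is the limit of the standardized errors. \citet{TRS} relaxed the topological assumptions for one signal. \citet{MT} removed differentiability for combinations and treated symmetric differences. These limit theorems concern a fixed signal and do not say how small the gap can be. Inverting a simultaneous band \citep{RTS} protects against all signals, but pays for the supremum of the noise over the whole domain.

The distinction between a fixed signal and all signals is especially important for combinations. When conditions share a boundary, perturbations too small to detect decide which of them is binding. In Example \ref{ex:shared}, which satisfies the assumptions of \citet{MSN}, their bootstrap has limiting coverage $0.904$ at nominal level $0.95$.

In this work we strengthen the theorem of \citet{MSN} in three respects, each for an arbitrary Boolean combination.
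\begin{enumerate}[label=(\roman*)]
\item An explicit, data-based threshold gives \eqref{goal} for every $n$, $M$, domain and signal under sign-symmetric noise (Theorem \ref{thm:finite}).
\item For general asymptotically Gaussian estimators, the same construction is asymptotically valid along every sequence of signals. For transversal intersections its threshold converges to the quantile of $H$, so the guarantee has no asymptotic cost (Theorem \ref{thm:asym}).
\item We identify a constant $V^*$ below which no honest method can keep $\sqrt n\,\vol(\Fm\setminus\Fp)$, even at a single signal (Theorem \ref{thm:lower}). One finite-sample valid procedure attains $V^*$ at all regular signals (Theorem \ref{thm:upper}).
\end{enumerate}

Several ingredients have precedents. Counting an error only when it is large relative to a gap is the idea of the zoom test of \citet{ZF}, devised for inference on a selected maximum. The exchangeability argument for random sign flips is standard \citep{HG}. The effect of centring the residuals was studied by \citet{ABR}, and the bound behind our factor $1/(1-|\bar r|)$ is used by \citet{Zin} for confidence regions for a mean. Spatially varying critical values appear in \citet{LR}. Our lower bound uses the H\'ajek--Le Cam device of averaging over local alternatives, and the non-differentiability of a minimum is a known obstacle to inference \citep{HP,FS}. To our knowledge, the treatment of Boolean structure, in both the threshold and the constant $V^*$, is new.

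Section \ref{sec:theory} gives the construction, its asymptotic behaviour and the efficiency bound. Section \ref{sec:LM} turns to the linear model, the finite-sample guarantee and the optimal weights. All proofs are in the Supplementary Theory that follows the discussion.

\section{Confidence Regions for Boolean Combinations}\label{sec:theory}

\subsection{Notation}\label{sec:notation}

Operations on vectors act coordinatewise, and $\|\cdot\|$ is the supremum over locations and conditions. We write $\Prb^*$ for probability given the data. Events and suprema are taken to be measurable, and regions to be jointly measurable in the data and the location.

A logical statement is a function $\varphi:\{0,1\}^M\to\{0,1\}$, which we may assume to involve all of its arguments. The true pattern at $s$ is $\omega(s)=(1\{\mu^i(s)\ge c\})_{i\in\M}$, and $\F=\{s:\varphi(\omega(s))=1\}$. For $z\in[-\infty,\infty]^M$ and $t\in[0,\infty]$, define the subcube
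\[
Q(z,t)=\{w\in\{0,1\}^M:\ w_i=1\text{ if }z_i>t,\ \ w_i=0\text{ if }z_i<-t\}.
\]
We say that $\varphi$ \emph{depends on $i$} on a subcube if it changes across some edge of the subcube in direction $i$. Let
\[
D_i(z)=\min\{t:\varphi\text{ depends on $i$ on }Q(z,t)\}.
\]
This is the distance from $z$ to a configuration in which condition $i$ decides the statement. For an intersection, $D_i(z)=\max(|z_i|,-\min_kz_k)$. In general $D_i(z)\ge|z_i|$, and $D_i$ is $1$-Lipschitz on $\R^M$ for the maximum norm. Multiplying the coordinates of $z$ by factors in $[\lambda_1,\lambda_2]\subset(0,\infty)$ multiplies $D_i(z)$ by a factor in the same range. We set
\[
R_\delta=\{(s,i):D_i(\mu(s)-c)\le\delta\},\qquad R=R_0,\qquad \Gamma=\{s:(s,i)\in R\text{ for some }i\}.
\]
For an intersection, $\Gamma$ is the level set $\partial\F=\{\min_i\mu^i=c\}$, and $R$ consists of the pairs with $s\in\Gamma$ and $i\in I(s)$.

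Let $\hat\mu$ be an estimator with standard error $\tau_n\hat\sigma$, and let $T=(\hat\mu-c)/(\tau_n\hat\sigma)$. A \emph{weight} is a function $b:S\to(0,\infty)^M$ bounded away from $0$ and $\infty$. The default is $b\equiv1$. Our regions are
\begin{equation}\label{regions}
\begin{aligned}
\Fp&=\{s:\varphi\equiv1\text{ on }Q(T(s)/b(s),\hat a)\},\\
\Fm&=\{s:\varphi\not\equiv0\text{ on }Q(T(s)/b(s),\hat a)\}.
\end{aligned}
\end{equation}
For an intersection and $b\equiv1$ they are $\{\min_iT^i>\hat a\}$ and $\{\min_iT^i\ge-\hat a\}$, which are the regions of \citet{MSN} up to ties.

The threshold is computed from $B$ resampled copies $\tilde G\ge0$ of the absolute standardized error. For each copy let
\begin{equation}\label{Htilde}
\tilde H=\sup\bigg\{\frac{\tilde G^i(s)}{b^i(s)}\ :\ D_i\bigg(\frac{T(s)}{b(s)}\bigg)\le\frac{2\tilde G^i(s)}{b^i(s)}\bigg\},\qquad\sup\emptyset=0 .
\end{equation}
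Then $\hat a$ is the $\lceil(1-\alpha)(B+1)\rceil$-th smallest of the $B$ values, or $\infty$ if this rank exceeds $B$.

\subsection{Assumptions}

The following assumptions are used only in the asymptotic statements.

\begin{assumption}\label{A:clt}
The domain $S\subset\R^N$ is compact, $\tau_n\to0$ and $B\to\infty$. There are a continuous positive function $\sigma$ and a centred Gaussian field $G$, with unit variances and continuous paths, such that in the supremum norm
\[
Z:=\frac{\hat\mu-\mu}{\tau_n\hat\sigma}\xrightarrow{d}G,\qquad \frac{\hat\sigma}{\sigma}\xrightarrow{p}1 .
\]
Given the data, the copies of $\tilde G$ are i.i.d., and their law converges in probability to that of $|G|$ in the bounded-Lipschitz metric. The signal may change with $n$.
\end{assumption}

\begin{remark}
This is the central limit theorem of \citet{MSN} with a Gaussian limit, together with a consistent bootstrap. Nothing is assumed about the signal.
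\end{remark}

\begin{assumption}\label{A:iid}
The domain $S\subset\R^N$ is compact and we observe $Y_l=\mu+\epsilon_l$, $l=1,\dots,n$. The $\epsilon_l$ are i.i.d.\ copies of a centred $\R^M$-valued field $\epsilon$ with positive standard deviation $\sigma$. For some positive order, the H\"older norm of $\epsilon$ has a finite second moment.
\end{assumption}

\begin{remark}
Here $G$ denotes the Gaussian field with the covariance of $\epsilon/\sigma$. Section \ref{sec:boot} verifies Assumption \ref{A:clt} in this model.
\end{remark}

Let $A$ denote $(N-1)$-dimensional Hausdorff measure.

\begin{assumption}\label{A:reg}
The signal is fixed and continuous, $\Gamma\ne\emptyset$ and $A(\Gamma\cap\partial S)=0$. On an open subset of $\R^N$ containing $\{s\in\Gamma:\mu^i(s)=c\}$, each $\mu^i$ agrees with a $C^1$ function whose gradient does not vanish.
\end{assumption}

\begin{remark}
The boundaries of different conditions may cross, touch or coincide, with equal or opposite orientations. We call them \emph{unshared} if $A\{s\in\Gamma:|I(s)|\ge2\}=0$.
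\end{remark}

\subsection{Theory}

Let $a^\sharp$ be the $(1-\alpha)$-quantile of $H^\sharp=\sup_{(s,i)\in R}|G^i(s)|$. Call $(s,i)\in R$ \emph{simple} if $s$ is interior to $S$, $I(s)=\{i\}$, and $\mu^i-c$ takes both signs in every neighbourhood of $s$.

\begin{theorem}\label{thm:asym}
Under Assumption \ref{A:clt}, the regions \eqref{regions} have the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every sequence of signals and every sequence of non-random weights,
\[
\liminf_{n\to\infty}\Prb\big[\Fp\subseteq\F\subseteq\Fm\big]\ge1-\alpha .
\]
\item If $\mu$ is fixed and continuous, $R\neq\emptyset$ and $b\equiv1$, then $\hat a\le a^\sharp+o_p(1)$.
\item If, in addition, $\hat\mu$ and $\hat\sigma$ are continuous and the simple pairs are dense in $R$, then $\hat a\to a^\sharp$ in probability and the coverage tends to $1-\alpha$.
\end{enumerate}
\end{theorem}

For an intersection, the density condition in (c) holds whenever $\Gamma$ is interior to $S$ and the gradients $\nabla\mu^i(s)$, $i\in I(s)$, are continuous and linearly independent. It implies $H=H^\sharp$, because $H\le H^\sharp$ and the two expressions agree at simple pairs. Thus $\hat a$ estimates the threshold of \citet{MSN}.

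We next ask how small the gap can be. Under Assumption \ref{A:reg}, the gradients $\nabla\mu^i(s)$, $i\in I(s)$, are parallel at $A$-almost every $s\in\Gamma$ (Section \ref{S:geom}). On passing through such a point along the common normal, each condition in $I(s)$ switches once and the others keep their state. Carry out these switches one at a time, in an order $\pi$, and let $J(s,\pi)$ be the set of conditions whose switch changes $\varphi$. Reversing the normal leaves the family of these sets unchanged. Define
\begin{align}
\V(b)&=2\int_\Gamma\max_\pi\sum_{i\in J(s,\pi)}\frac{\sigma^i(s)\,b^i(s)}{|\nabla\mu^i(s)|}\,dA(s),\label{cost}\\
V^*&=\inf\big\{\V(b):\ b\text{ a continuous weight},\ \Prb[|G|\le b\text{ on }R]\ge1-\alpha\big\}.\label{Vstar}
\end{align}
This is a convex program, since Gaussian measures are log-concave.

\begin{example}
Suppose that several boundaries coincide with the same orientation. For an intersection, only the last condition to switch on changes $\varphi$, so the integrand in \eqref{cost} is $\max_{i\in I(s)}\sigma^ib^i/|\nabla\mu^i|$. The same holds for a union. For the symmetric difference of two sets, both switches change $\varphi$, and the integrand is the sum of the two terms.
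\end{example}

Honesty will be required only against small perturbations of the true law. Let $\mathcal T$ be the space of bounded functions $g(\epsilon)$ with mean zero. Under $P_{n,g}$, the observations are i.i.d.\ with density proportional to $\exp(g/\sqrt n)$ with respect to their true law. A procedure is \emph{locally honest} if
\[
\liminf_{n\to\infty}\ \inf_{g\in\mathcal K}P_{n,g}\big[\Fp\subseteq\F\subseteq\Fm\big]\ge1-\alpha
\]
for every bounded subset $\mathcal K$ of a finite-dimensional subspace of $\mathcal T$, where $\F$ is defined by the mean under $P_{n,g}$. For Gaussian noise we may instead let $\mathcal T$ be the linear span of the variables $\epsilon^i(s)$. Then $P_{n,g}$ only adds $\E[g\epsilon]/\sqrt n$ to the signal. Our results hold for either choice.

\begin{theorem}\label{thm:lower}
Let Assumptions \ref{A:iid} and \ref{A:reg} hold. Suppose that the boundaries are unshared, or that $N\ge2$ and $G$ has full support in $C(S,\R^M)$. Then all locally honest regions, of any shape and possibly randomized, satisfy
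\[
\liminf_{n\to\infty}\Prb\big[\sqrt n\,\vol(\Fm\setminus\Fp)>v\big]>0\qquad\text{for every }v<V^* .
\]
\end{theorem}

The bound holds at the given signal itself, so there is no superefficiency. Theorem \ref{thm:upper} shows that it is attained.

\begin{example}\label{ex:shared}
Let $S$ be the disc of radius $2$ in $\R^2$, let $M\ge2$ and $\mu^i(s)=c+1-|s|$ for all $i$, and consider the intersection.

First let the noise fields be independent standard normal variables, constant in space. The estimated boundary then belongs to a single condition, so the bootstrap threshold of \citet{MSN} tends to $\Phi^{-1}(1-\alpha/2)$. By \eqref{H}, the limiting coverage is $(1-\alpha/2)^M-(\alpha/2)^M$. This equals $0.904$ for $M=4$ and $\alpha=0.05$, and tends to zero as $M$ grows.

Now let the noise fields be independent copies of a smooth isotropic Gaussian field with unit variance and full support. Replacing each $b^i$ by $\max_kb^k$ and averaging over rotations preserves the constraint in \eqref{Vstar} and the cost. Hence $V^*=4\pi a^\sharp$. By full support, the event $\{H\le a^\sharp/2,\ H^\sharp>a^\sharp\}$ has positive probability. As $H\le H^\sharp$ and $H^\sharp$ has a continuous distribution, the $(1-\alpha)$-quantile $a$ of $H$ is strictly below $a^\sharp$. By Lemma \ref{L:vol}, the regions with threshold $a$ have scaled gap at most $4\pi a+o_p(1)$. No locally honest method is this small, whatever bootstrap it uses.
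\end{example}

\begin{example}
A constant threshold can be arbitrarily inefficient. Take $M=1$ and let $\Gamma$ consist of one circle of length $1$ and $K$ circles of length $K^{-2}$, with $\sigma=|\nabla\mu|=1$ on $\Gamma$. Let the noise be constant on each circle and independent between circles. The constant threshold costs $\V(a^\sharp)\sim2\sqrt{2\log K}$. Spending error probability $\alpha/2$ on the long circle and $\alpha/(2K)$ on each of the others shows that $V^*$ stays bounded as $K\to\infty$.
\end{example}

\section{Finite-Sample Inference for the Linear Model}\label{sec:LM}

\subsection{Model Specification}

We now observe $Y_l=\mu+\epsilon_l$, $l=1,\dots,n$, where $S$ is any set and $\mu:S\to\R^M$ is any function.

\begin{assumption}\label{A:sym}
For every $r\in\{-1,1\}^n$, the fields $(r_1\epsilon_1,\dots,r_n\epsilon_n)$ have the same joint law as $(\epsilon_1,\dots,\epsilon_n)$.
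\end{assumption}

\begin{remark}
Independent symmetric errors qualify, with any dependence across space and conditions, and without moments or identical distributions. Some restriction on the errors is unavoidable in finite samples \citep{BS}.

The Gaussian linear model with i.i.d.\ error fields, a common full-rank $n\times p$ design $X$ and a common contrast $L$ reduces to this case. Put $\ell=X(X'X)^{-1}L$ and $\nu=n-p+1$. List the contrast estimate $\ell'Y$, followed by $|\ell|$ times the coordinates of the residuals in an orthonormal basis of the residual space. Multiply this list by $\sqrt\nu\,O$, where $O$ is an orthogonal matrix whose first column has all entries $\nu^{-1/2}$. The result is $\nu$ i.i.d.\ Gaussian fields whose mean is the contrast of interest.
\end{remark}

\subsection{A Corrected Wild $t$-bootstrap}\label{sec:boot}

Let $\hat\mu$ be the sample mean, $\hat\sigma^2=n^{-1}\sum_l(Y_l-\hat\mu)^2$ and $\tau_n=n^{-1/2}$. Let $\psi(x)=x/\sqrt{1-x^2/n}$ for $0\le x<\sqrt n$, and $\psi(x)=\infty$ for $x\ge\sqrt n$. For each of $B$ independent uniform sign vectors $r$, with mean $\bar r$, compute
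\begin{equation}\label{boot}
W=\frac1{\sqrt n}\sum_{l=1}^nr_l\,\frac{Y_l-\hat\mu}{\hat\sigma},\qquad \tilde G=\psi\bigg(\frac{|W|}{1-|\bar r|}\bigg).
\end{equation}
We set $T=W=0$ where $\hat\sigma=0$, and $\tilde G=\infty$ if $|\bar r|=1$. The usual wild $t$-bootstrap statistic has absolute value $\psi(|W|)$, so the only change is the factor $1/(1-|\bar r|)$.

\begin{theorem}\label{thm:finite}
Under Assumption \ref{A:sym}, for every $n$, $B$, $M$, $\varphi$, $\mu$ and non-random weight $b$, the regions defined by \eqref{regions}, \eqref{Htilde} and \eqref{boot} satisfy
\[
\Prb\big[\Fp\subseteq\F\subseteq\Fm\big]\ge1-\alpha .
\]
\end{theorem}

Suppose instead that Assumption \ref{A:iid} holds and $B\to\infty$. The central limit theorem of \citet{JM}, the law of large numbers in $C(S,\R^M)$ and the conditional multiplier theorem \citep[Theorem 2.9.6]{VW} show that $Z$ and $W$ converge to $G$, the latter conditionally. Since $\bar r\to0$ and $\psi(x)\to x$ locally uniformly, Assumption \ref{A:clt} follows. None of $Z$, $\hat\sigma$ and $\tilde G$ involves $\mu$, so Theorem \ref{thm:asym}(a) then holds uniformly over all signals, without symmetry.

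\subsection{Optimal Weights}\label{sec:weights}

Let $S\subset\R^N$ be compact and $n\geq3$. We learn the weight from a pilot sample formed by the first $m=\lfloor n/\log n\rfloor$ observations. Write $\check\mu$, $\check\sigma$ and $\check W$ for the pilot versions of $\hat\mu$, $\hat\sigma$ and $W$, and put $\tau=(n-m)^{-1/2}$. Fix in advance a sequence $b_1,b_2,\dots$ that is uniformly dense in the continuous weights. Call $b\in\{b_1,\dots,b_n\}$ \emph{eligible} if $\sup b\le(\log n)\inf b$ and
\[
\Prb^*\big[|\check W|\le b\text{ on }\check R\big]\ge1-\alpha,\qquad \check R=\{(s,i):D_i(\check\mu(s)-c)\le n^{-1/4}\}.
\]
The gap produced by an estimate $f$ and half-widths $w$ is
\[
U(f,w)=\{s:\varphi\text{ is not constant on }Q((f(s)-c)/w(s),1)\}.
\]
Let $\mathcal P_n$ be the set of continuous $p:S\to\R^M$ with $\|p\|\le\log n$ whose coordinates vary by at most $1/\log n$ over distances up to $n^{-1/4}$. Choose the first eligible weight $\hat b$ that minimizes
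\[
\check\V(b)=\sup_{a\in[1,2],\ p\in\mathcal P_n}\frac{\vol U(\check\mu+\tau p,\ a\tau\check\sigma b)}{a\tau}.
\]
Take $\hat b\equiv1$ if no weight is eligible or if $\check\sigma$ vanishes somewhere. Finally, apply Section \ref{sec:boot} to the other $n-m$ observations, with weight $\hat b$ and $B\to\infty$.

\begin{theorem}\label{thm:upper}
These regions satisfy \eqref{goal} for every $n\ge3$ and every signal under Assumption \ref{A:sym}. They are locally honest under Assumption \ref{A:iid}. Under Assumptions \ref{A:iid} and \ref{A:reg},
\[
\sqrt n\,\vol(\Fm\setminus\Fp)\le V^*+o_p(1).
\]
\end{theorem}

\section{Conclusion and Discussion}

We have replaced a limit statement at a fixed signal by a guarantee for all signals and sample sizes, and have found the smallest asymptotic volume compatible with honesty. At transversal intersections, honesty leaves the threshold of \citet{MSN} unchanged. At shared boundaries it has an unavoidable cost, which \eqref{cost} quantifies.

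The support condition in Theorem \ref{thm:lower} cannot simply be dropped. If $\mu^1=\mu^2$ and $\epsilon^1=\epsilon^2$, the symmetric difference is empty under every $P_{n,g}$. Empty regions are then locally honest, although $V^*>0$. We have not determined the optimal constant for shared boundaries when the noise lacks full support or $N=1$. Theorem \ref{thm:upper} still applies in those cases.

Our criterion is the volume that is not exceeded with high probability, and we make no claim about expected volume. For non-Gaussian noise, the lower bound concerns methods that remain honest under the tilts $P_{n,g}$, which need not be symmetric. Finally, the unweighted procedure costs about as much as one wild bootstrap, whereas the search in Section \ref{sec:weights} is meant only to establish attainability. A practical solver for \eqref{Vstar} and a numerical study are left to future work.

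\appendix
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Theory}

\section{Two Combinatorial Lemmas}

In the first lemma, $y$ is the true signal, $\hat y$ its estimate and $u$ the size of the error, all at one location.

\begin{lemma}\label{L:cube}
Let $y,\hat y\in[-\infty,\infty]^M$, $u\in[0,\infty]^M$ and $\omega\in Q(y,0)$. Call $k$ wrong if $\hat y_k>0$ and $\omega_k=0$, or $\hat y_k<0$ and $\omega_k=1$. Suppose that
\begin{equation}\label{P}
\max(|y_k|,|\hat y_k|)\le u_k\ \text{ for wrong }k,\qquad |\hat y_k|\le2\max(|y_k|,u_k)\ \text{ for all }k .
\end{equation}
Let $V(y,u)=\max\{u_i:D_i(y)\le u_i\}$, with $\max\emptyset=0$, and let $t\ge V(y,u)$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\varphi$ takes the value $\varphi(\omega)$ somewhere on $Q(\hat y,t)$;
\item if $D_i(y)\le t$, then $u_i\le t$ and $D_i(\hat y)\le2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
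Let $E=\{k:u_k>t,\ u_k\ge|y_k|\}$. Let $Q^*$ be the subcube of patterns that agree with $\omega$ outside $E\cup\{k:|y_k|\le t\}$. It contains $Q(y,t)$.

We claim that $\varphi$ depends on no $k\in E$ on $Q^*$. Otherwise, among such $k$ take one with the largest $u_k$. The coordinates in $E$ with larger $u$ have no effect on $Q^*$. So there is an edge in direction $k$, across which $\varphi$ changes, on which they agree with $\omega$. Every other free coordinate $k'$ of $Q^*$ has $|y_{k'}|\le u_k$, so this edge lies in $Q(y,u_k)$. Hence $D_k(y)\le u_k$ and $V(y,u)\ge u_k>t$, a contradiction.

(a) Every wrong $k$ with $|\hat y_k|>t$ belongs to $E$. Flipping these coordinates of $\omega$ gives a pattern in $Q(\hat y,t)$ and does not change $\varphi$.

(b) If $u_i>t$, then $D_i(y)\le u_i$ and $V(y,u)>t$. So $u_i\le t$. As $|y_i|\le t$, also $|\hat y_i|\le2t$. Take an edge of $Q(y,t)$ in direction $i$ across which $\varphi$ changes. Consider a coordinate $k$ with $|\hat y_k|>2t$ at which the edge disagrees with the sign of $\hat y_k$. If $|y_k|\le t$, the second part of \eqref{P} gives $k\in E$. If $|y_k|>t$, the edge agrees with $\omega$ at $k$, so $k$ is wrong and again $k\in E$. Flipping all such coordinates moves the edge into $Q(\hat y,2t)$ and preserves both values of $\varphi$.
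\end{proof}

\begin{lemma}\label{L:int}
Let $f:\{0,1\}^d\to\{0,1\}$, and let $[l_i,r_i]$, $i\le d$, be compact intervals. Let $Q_t$ be the subcube in which $w_i=0$ if $t<l_i$ and $w_i=1$ if $t>r_i$. There is an order of switching the coordinates from $0$ to $1$ such that the intervals of those whose switch changes $f$ cover $\{t:f\text{ is not constant on }Q_t\}$.
\end{lemma}

\begin{proof}
The end points divide the line into finitely many cells, points and open intervals, on each of which $Q_t$ is constant. Take the leftmost cell that still needs covering, and a point $t$ in it. Among the coordinates on which $f$ depends on $Q_t$, select $i$ with the largest $r_i$. A coordinate $k$ with $r_k>r_i$ is either fixed at $0$ in $Q_t$ or has no effect there. We can therefore select an edge of $Q_t$ in direction $i$, across which $f$ changes, with $w_k=0$ for all such $k$. The interval $[l_i,r_i]$ covers the cell and everything from there up to $r_i$.

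Repeat this step. Each later edge lies in some $Q_{t'}$ with $t'>r_i$, where $w_k=1$ whenever $r_k\le r_i$. So the upper end of each selected edge is coordinatewise below the lower end of the next. All selected edges thus lie on one increasing path from $(0,\dots,0)$ to $(1,\dots,1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}

Let $r^0,\dots,r^B$ be independent uniform sign vectors. Form data set $k$ as $(\mu+r^k_l\epsilon_l)_{l\le n}$, and analyse it with the $B$ sign vectors $r^kr^{k'}$, $k'\ne k$. By Assumption \ref{A:sym}, each of these $B+1$ analyses has the law of the original one. It suffices to show that, for all values of the errors and signs, at most $\alpha(B+1)$ of them fail to cover.

At each location and for each condition, put
\[
v^2=\frac1n\sum_l\epsilon_l^2,\qquad x=\frac{\sqrt n(\mu-c)}{v},\qquad z_k=\frac1{v\sqrt n}\sum_lr^k_l\epsilon_l .
\]
If $v=0$, set $z_k=0$, and let $x$ be $0$ or $\pm\infty$ according to the sign of $\mu-c$. Define
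\[
y=\operatorname{sgn}(x)\psi(|x|)/b,\qquad u_k=\psi(|z_k|)/b,\qquad \hat y_k=T_k/b,
\]
where the subscript $k$ now indexes data sets. The vector $y$ is the same for all of them.

We check \eqref{P}. It is trivial where $\hat\sigma_k=0$. Elsewhere $\hat\sigma_k^2=v^2(1-z_k^2/n)$, so $T_k=(x+z_k)/\sqrt{1-z_k^2/n}$. This gives $|T_k|\le2\psi(\max(|x|,|z_k|))$. If the sign of $T_k$ is wrong, then $|z_k|=|x|+|x+z_k|$, which gives the first part of \eqref{P}.

Next, let $W$ and $\tilde G$ be computed from data set $k$ and the signs $r=r^kr^{k'}$. Where $v>0$ we have $z_{k'}=(\hat\sigma_k/v)W+\bar rz_k$, with $\hat\sigma_k\le v$. If $|z_k|\le|z_{k'}|$, it follows that $(1-|\bar r|)|z_{k'}|\le|W|$. Since $\psi$ is strictly increasing on $[0,\sqrt n]$, we obtain, at each location and condition,
\begin{equation}\label{dominate}
u_k\le u_{k'}\quad\Longrightarrow\quad u_{k'}\le\tilde G/b .
\end{equation}
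This also holds where $v=0$.

Suppose that some analysis fails. For each failing analysis choose one location where it fails, and let $S_0$ be the finite set of chosen locations. Put $V_k=\max_{s\in S_0}V(y(s),u_k(s))$. By Lemma \ref{L:cube}(a), $V_k>\hat a_k$ for every failing $k$.

Let $k$ be a failing index with the smallest $V_k$, and let $k'$ be any other failing index. There are $s\in S_0$ and $i$ such that
\[
t:=V_{k'}=u^i_{k'}(s)\ge D_i(y(s)).
\]
As $t\ge V_k$, Lemma \ref{L:cube}(b) for data set $k$ gives $u_k^i(s)\le t$ and $D_i(\hat y_k(s))\le2t$. By \eqref{dominate}, $\tilde G^i(s)/b^i(s)\ge t$. So $(s,i)$ enters the supremum \eqref{Htilde}, and the signs $r^kr^{k'}$ give $\tilde H\ge t>\hat a_k$ in analysis $k$.

At most $B-\lceil(1-\alpha)(B+1)\rceil$ values of $\tilde H$ exceed $\hat a_k$. Including $k$ itself, at most $\alpha(B+1)$ analyses fail. \qed

\section{Proof of Theorem \ref{thm:asym}}

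For $\beta:S\times\M\to[0,\infty]$ write $P(\beta)=\Prb[|G|\le\beta]$, and let $q(p)=\Phi^{-1}((1+p)/2)$. We use two facts about a centred Gaussian measure $\gamma$ on a separable Banach space. It is log-concave \citep{Borell}. Also, if $C$ is closed, convex and symmetric with $\gamma(C)=p\in(0,1)$, then $\gamma(\lambda C)\ge2\Phi(\lambda q(p))-1$ for all $\lambda\ge1$ \citep{LO}.

\begin{lemma}\label{L:gauss}
\begin{enumerate}[label=(\alph*)]
\item If $P(\beta)\ge p\in(0,1)$, then $\beta\ge q(p)$, and $P(\lambda\beta)\ge2\Phi(\lambda q(p))-1$ for $\lambda\ge1$.
\item Uniformly in $\beta$, $P(\lambda\beta)-P(\beta)\to0$ as $\lambda\downarrow1$, and $P(\beta+\delta)-P(\beta)\to0$ as $\delta\downarrow0$.
\item Under Assumption \ref{A:clt}, uniformly in $\beta$, $\Prb[|Z|\le\beta]=P(\beta)+o(1)$ and $\Prb^*[\tilde G\le\beta]=P(\beta)+o_p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the unit variances and the inequality just quoted.

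For (b), fix $p\in(0,1)$ and suppose that $P(\beta)\ge p$. Then $P(\beta/2)\ge\Prb[\|G\|\le q(p)/2]=:e^{-C_p}>0$. Concavity of $t\mapsto\log P(t\beta)$ gives
\[
P(t\beta)\ge P(\beta)-2C_p(1-t),\qquad 1/2\le t\le1 .
\]
Apply this with $\lambda\beta$ or $\beta+\delta$ in place of $\beta$. In the second case use $\beta\ge(1-\delta/q(p))(\beta+\delta)$, which follows from (a). If the larger probability is below $p$, then so is the difference. As $p$ is arbitrary, (b) follows.

For (c), bound the indicator of $\{|x|\le\beta\}$ above and below by $1/\delta$-Lipschitz functions that differ from it only between the boxes with sides $\beta-\delta$ and $\beta+\delta$. Then use convergence in the bounded-Lipschitz metric and (b).
\end{proof}

In particular, the distribution function of $H^\sharp$ is continuous, and it is strictly increasing wherever it lies in $(0,1)$.

\begin{lemma}\label{L:local}
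Let Assumption \ref{A:clt} hold and suppose that $\delta_n/(\tau_n\rho_n)\to\infty$. Uniformly in $t\ge0$ and in weights with $\sup b\le\rho_n\inf b$,
\[
\Prb^*[\tilde H\le t]\ge\Prb[|G|\le tb\text{ on }R_{\delta_n}]-o_p(1).
\]
\end{lemma}

\begin{proof}
If $(s,i)$ enters \eqref{Htilde}, then $D_i(T(s))\le2\rho_n\|\tilde G\|$. Hence
\[
D_i(\mu(s)-c)\le\tau_n\|\hat\sigma\|\big(2\rho_n\|\tilde G\|+\|Z\|\big).
\]
The right side is at most $\delta_n$ with conditional probability $1-o_p(1)$. Now apply Lemma \ref{L:gauss}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
(a) The vectors $y=(\mu-c)/(\tau_n\hat\sigma b)$, $\hat y=T/b$ and $u=|Z|/b$ satisfy \eqref{P}. Let $d^i(s)$ be the non-random value of $D_i(y(s))$ obtained with $\sigma$ in place of $\hat\sigma$. Fix a small $\eta>0$, and choose $\lambda>1$ with $P(\lambda^2\beta)\le P(\beta)+\eta/2$ for all $\beta$. With probability tending to one,
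\[
d^i(s)/\lambda\le D_i(y(s))\le\lambda d^i(s)\qquad\text{for all }(s,i).
\]
Put $\beta_t=b\max(t,d)$, and let $t_n$ be the smallest $t\ge0$ with $P(\beta_t)\ge1-\alpha-\eta$.

The event $|Z|\le\lambda^{-2}\beta_{t_n}$ has probability at least $1-\alpha-3\eta/2-o(1)$. On it, each pair has either $u^i(s)\le t_n/\lambda^2$ or $u^i(s)<D_i(y(s))$. So $V(y(s),u(s))\le t_n/\lambda^2$ for all $s$. By Lemma \ref{L:cube}(a), the regions cover if $\hat a\ge t_n/\lambda^2$, which is automatic if $t_n=0$.

If $t_n>0$, minimality gives $P(\lambda\beta_{t_n/\lambda^2})\le1-\alpha-\eta/2$. With probability tending to one, a fraction at least $\alpha+\eta/4$ of the resampled fields then has a pair with
\[
\tilde G^i(s)/b^i(s)>\lambda\max\big(t_n/\lambda^2,\,d^i(s)\big).
\]
Lemma \ref{L:cube}(b), with $t=\tilde G^i(s)/b^i(s)$, shows that this pair enters \eqref{Htilde}. Hence $\hat a\ge t_n/\lambda^2$. Letting $\eta\downarrow0$ proves (a).

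(b) The compact sets $R_\delta$ decrease to $R$, so $\sup_{R_\delta}|G|\downarrow H^\sharp$. Apply Lemma \ref{L:local} with $\delta_n=\sqrt{\tau_n}$.

(c) Let $(s,i)$ be simple. Take a small ball around $s$ on which the other signals stay away from $c$. With probability tending to one, the other coordinates of $T$ have their true signs and exceed $\hat a$ in size on this ball, while $T^i$ takes both signs. So $T^i$ vanishes at a point of the ball, where $D_i(T)=0$. It follows that $\tilde H$ is at least the minimum of $\tilde G^i$ over the ball. By density and continuity, we can choose finitely many such balls so that the largest of the corresponding minima of $|G|$ exceeds $a^\sharp-\eta$ with probability greater than $\alpha$. With (b), this gives $\hat a\to a^\sharp$.

Suppose now that $|Z^i(s)|=|T^i(s)|>\hat a$ at a simple pair. By continuity there is a nearby point where $|T^i|>\hat a$ and $T^i$ has the wrong sign. The other conditions are decided correctly there, so coverage fails. The upper limit of the coverage is therefore at most $\Prb[\max|G^i(s)|\le a^\sharp]$, with the maximum over any finite set of simple pairs. The infimum of these probabilities is $1-\alpha$, and (a) gives the matching lower limit.
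\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{S:geom}

We first fix local coordinates under Assumption \ref{A:reg}. Given $s_0\in\Gamma$, choose a unit vector $e$ orthogonal to none of the $\nabla\mu^i(s_0)$, $i\in I(s_0)$. Write nearby points as $s_0+x+te$ with $x\perp e$. On a small cylinder, which we call a \emph{chart}, the signals with $i\notin I(s_0)$ stay away from $c$. For $i\in I(s_0)$, the derivative $\partial_e\mu^i$ stays away from zero and the level set is a $C^1$ graph $t=f_i(x)$. On that graph
\begin{equation}\label{area}
dx=\frac{|\partial_e\mu^i|}{|\nabla\mu^i|}\,dA .
\end{equation}
Finitely many charts cover $\Gamma$, so $A(\Gamma)<\infty$. The set where $f_i=f_k$ and $\nabla f_i\ne\nabla f_k$ is Lebesgue null, by the implicit function theorem. This proves that the gradients are parallel almost everywhere on $\Gamma$. Where they are parallel, the sets $J(s,\pi)$ can be computed along $e$.

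\begin{lemma}\label{L:vol}
Let Assumption \ref{A:reg} hold, let $\tau\sim n^{-1/2}$, and let $b$ be a continuous weight. Let $p_n$ be continuous functions with $\|p_n\|=O(\log n)$ whose oscillation over distances $n^{-1/4}$ tends to zero. Then
\[
\limsup_{n\to\infty}\tau^{-1}\vol U(\mu+\tau p_n,\tau\sigma b)\le\V(b).
\]
\end{lemma}

\begin{proof}
Call this set $U_n$, and put $w=\sigma b$. Each of its points has $D_i(\mu(s)-c)=O(\tau\log n)$ for some $i$. So $U_n$ eventually lies in any given neighbourhood of $\Gamma$, and by a partition of unity we may work in one chart.

Fix the line through $x$ in direction $e$. Condition $i$ can be undecided only within $O(\tau\log n)$ of $f_i(x)$. On that stretch $p_n$ and $w$ vary by $o(1)$, uniformly in $x$. Hence $U_n$ meets the line in length $O(\tau)$, uniformly in $x$.

For fixed $x$ and large $n$, only the crossing points $s\in\Gamma$ contribute. Near such a point, only conditions in $I(s)$ can be undecided. Replacing $p_n$ by $p_n(s)$ and $w$ by $w(s)+\eta$ enlarges $U_n$ there, for any fixed $\eta>0$. After this replacement, condition $i$ is undecided on an interval of length
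\[
(2+o(1))\,\tau\,\frac{w^i(s)+\eta}{|\partial_e\mu^i(s)|},
\]
and has opposite states on the two sides of it. By Lemma \ref{L:int}, for almost every $x$ the length contributed by $s$ is at most the largest sum of these lengths over a set $J(s,\pi)$. Let $\eta\downarrow0$, integrate over $x$ by the reverse Fatou lemma, and use \eqref{area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Assumption \ref{A:sym} holds for the main sample given the pilot. So Theorem \ref{thm:finite} gives the first claim.

For local honesty it suffices to consider convergent sequences $g_n$ in a finite-dimensional subspace of $\mathcal T$. The laws $P_{n,g_n}$ are contiguous to the true law. By Le Cam's third lemma, the limit of the standardized sample mean is shifted by exactly the change in the mean. Thus Assumption \ref{A:clt} holds under $P_{n,g_n}$ for the perturbed signal. Theorem \ref{thm:asym}(a) holds for every sequence of weights, hence uniformly in the weight, and we apply it given the pilot.

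We turn to the volume. Symmetrization and Dudley's entropy bound \citep[Lemma 2.3.1 and Corollary 2.2.8]{VW} show that $k^{-1/2}\sum_{l\le k}\epsilon_l$ has expected oscillation $O(\delta^\kappa)$ over distances $\delta$, for some $\kappa>0$ and uniformly in $k$. Also $n/m\sim\log n$. Fix $\lambda\in(1,\sqrt2)$. With probability tending to one,
\begin{gather*}
(\check\mu-\mu)/\tau\in\mathcal P_n,\qquad(\hat\mu-\check\mu)/\tau\in\mathcal P_n,\\
R_{n^{-1/3}}\subseteq\check R\subseteq R_{2n^{-1/4}},\qquad \hat\sigma\le\lambda\check\sigma\le\lambda^2\sigma .
\end{gather*}

Fix $\eta>0$. By Lemma \ref{L:gauss}(a) and density, some member $b^\circ$ of the fixed sequence has $\V(b^\circ)\le V^*+\eta$ and $\Prb[|G|\le b^\circ\text{ on }R]>1-\alpha$. The last inequality persists on $R_\delta$ for small $\delta$. Lemma \ref{L:gauss}(c) applies equally to $|\check W|$, so $b^\circ$ is eligible with probability tending to one.

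For the same reason, $\Prb[|G|\le\hat b\text{ on }\check R]\ge1-\alpha-o_p(1)$, where the probability is over $G$ alone. By Lemma \ref{L:gauss}(a), replacing $\hat b$ by $\lambda\hat b$ raises this probability above $1-\alpha$ by a fixed margin. Lemma \ref{L:local}, with $\rho_n=\log n$ and $\delta_n=n^{-1/3}$, now gives $\hat a\le\lambda$ with probability tending to one.

On these events the gap is contained in $U(\hat\mu,\lambda^2\tau\check\sigma\hat b)$. By the definitions of $\check\V$ and $\hat b$,
\[
\tau^{-1}\vol(\Fm\setminus\Fp)\le\lambda^2\check\V(\hat b)\le\lambda^2\check\V(b^\circ).
\]
Moreover,
\[
\check\V(b^\circ)\le\sup_{a\in[1,2],\ p\in\mathcal P_n+\mathcal P_n}\frac{\vol U(\mu+\tau p,\ a\lambda\tau\sigma b^\circ)}{a\tau}\le\lambda\V(b^\circ)+o(1).
\]
The last step applies Lemma \ref{L:vol} to near-maximizers, along subsequences on which $a$ converges, and uses the monotonicity of $U$ in the half-widths. Let $\lambda\downarrow1$ and $\eta\downarrow0$.
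\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

Fix $v<V^*$, and put $\tau=n^{-1/2}$ and $\kappa^i=\sigma^i/|\nabla\mu^i|$. Let $\eta>0$ be small. We write $o_\eta(1)$ for terms that vanish as $\eta\downarrow0$ and do not depend on $n$ or on the procedure.

\medskip\noindent\emph{Step 1: Discretization and duality.}
Choose $K$ with $\Prb[\|G\|>K]\le\eta$. Choose $d>0$ so that, over distances up to $d$, each $\kappa^i$ varies by a factor of at most $1+\eta$, and $G$ varies by at most $\eta$ with probability at least $1-\eta$.

By inner regularity there are finitely many disjoint compact sets $\Gamma_j\subset\Gamma\setminus\partial S$, of diameter less than $d/2$, which cover $\Gamma$ up to $A$-measure $\eta/(K+1)$ and have the following properties. Each lies in one chart. On each, the signs of all $\mu^i-c$ are constant (zero counting as a sign), and the gradients of the conditions in $I(s)$ are parallel. In the unshared case we also require $|I(s)|=1$. On $\Gamma_j$ the sets $J(s,\pi)=J_j(\pi)$, computed along the direction $e$ of the chart, do not depend on $s$.

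Pick $s_j\in\Gamma_j$. Let $\mathcal B$ be the set of non-negative arrays $\beta=(\beta_{ji})$ with
\[
\Prb\big[|G^i(s_j)|\le\beta_{ji}\text{ for all }j,i\big]\ge1-\alpha-5\eta .
\]
It is convex by log-concavity. For a family $\lambda$ of probability vectors $(\lambda_{j\pi})_\pi$, one for each $j$, put
\[
\Lambda(\lambda,\beta)=2\sum_jA(\Gamma_j)\sum_\pi\lambda_{j\pi}\sum_{i\in J_j(\pi)}\kappa^i(s_j)\beta_{ji}.
\]

Given $\beta\in\mathcal B$, construct a continuous weight $b$ as follows. On $\Gamma_j$ let $b^i=\min(\beta_{ji},K)+\eta$. Outside disjoint neighbourhoods of the $\Gamma_j$, each of diameter at most $d$, let $b^i=K+\eta$. On the rest of each neighbourhood let $b^i$ lie between these two values. Then $P(b)\ge1-\alpha-7\eta$. By Lemma \ref{L:gauss}(a), the weight $(1+o_\eta(1))b$ satisfies the constraint in \eqref{Vstar}. Also
\[
\V(b)\le(1+\eta)\max_\lambda\Lambda(\lambda,\beta)+o_\eta(1).
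\]
Hence $\inf_{\beta\in\mathcal B}\max_\lambda\Lambda(\lambda,\beta)\ge V^*-o_\eta(1)$. The function $\Lambda$ is bilinear, and $\lambda$ ranges over a compact convex set. By the minimax theorem \citep{Sion}, there is a single $\lambda$ with
\begin{equation}\label{dual}
\Lambda(\lambda,\beta)\ge V^*-o_\eta(1)\qquad\text{for all }\beta\in\mathcal B .
\end{equation}

Choose disjoint compact sets $\Gamma_{j\pi}\subseteq\Gamma_j$ with $A(\Gamma_{j\pi})\ge(1-\eta)\lambda_{j\pi}A(\Gamma_j)$. This is possible because $A$ has no atoms when $N\ge2$. In the unshared case there is only one order, and no splitting is needed.

\medskip\noindent\emph{Step 2: Alternatives that realize the orders.}
Take an orthonormal sequence $g_1,g_2,\ldots\in\mathcal T$ whose closed span in $L^2$ contains every $\epsilon^i(s)$, and put $h_l=\E[g_l\epsilon]\in C(S,\R^M)$. Let $\xi_1,\xi_2,\dots$ be independent standard normal variables. By Parseval's identity and the theorem of \citet{IN}, the series $\sum_l\xi_lh_l$ converges uniformly, almost surely, to a copy of $\sigma G$. We identify it with $\sigma G$. Choose $k$, $L_0$ and $L$, in this order, so that
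\[
\Prb\Big[\Big\|G-\sum_{l\le k}\xi_lh_l/\sigma\Big\|>\eta\Big]\le\eta,\qquad\Prb\Big[\max_{l\le k}|\xi_l|>L_0\Big]\le\eta,\qquad(1+L_0/L)^k\le1+\eta .
\]
Let $\Theta=[-L,L]^k$ and $h_\theta=\sum_{l\le k}\theta_lh_l$. For a continuous function $h_0$, a point $s\in\Gamma_j$ and $i\in I(s)$, define
\[
t_i(s,\theta)=-\frac{h_0^i(s)+h^i_\theta(s)}{\partial_e\mu^i(s)} .
\]

We choose $h_0$ so that, for each $s\in\Gamma_{j\pi}$, the ranges $t_i(s,\Theta)$, $i\in I(s)$, are arranged in the order $\pi$ and separated by gaps of at least $1$. A continuous $h_0$ giving gaps of at least $2$ exists by Tietze's theorem, since the $\Gamma_{j\pi}$ are disjoint compact sets. Under full support the span of the $h_l$ is dense, so we may take $h_0=\E[g_0\epsilon]$ with $g_0\in\mathcal T$. In the unshared case take $g_0=0$.

Let $P_\theta=P_{n,g}$ with $g=g_0+\sum_{l\le k}\theta_lg_l$. By Taylor's formula, the mean under $P_\theta$ is $\mu+\tau(h_0+h_\theta)+O(\tau^2)$, uniformly over $S$ and $\Theta$. At the point $s+\tau te$, its $i$-th coordinate minus $c$ is therefore
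\begin{equation}\label{cross}
\tau\big\{\partial_e\mu^i(s)\,(t-t_i(s,\theta))+o(1)\big\},
\end{equation}
uniformly over $s\in\Gamma_j$, $i\in I(s)$, $\theta\in\Theta$ and bounded $t$.

\medskip\noindent\emph{Step 3: A small gap covers few alternatives.}
Fix any two sets $\Fp,\Fm$ whose gap has volume at most $v\tau$. Let $C$ be the closure of the set of $\theta\in\Theta$ whose target they cover. We claim that, for small $\eta$ and then all large $n$, whatever the two sets,
\begin{equation}\label{few}
\gamma_k(C-x)\le1-\alpha-3\eta\qquad\text{for all }x\in\R^k,
\end{equation}
where $\gamma_k$ is the standard Gaussian measure.

We may assume that $C\neq\emptyset$. Let $2w^i(s)$ be the oscillation of $h^i_\theta(s)$ over $\theta\in C$. Consider $s\in\Gamma_{j\pi}$ and $i\in J_j(\pi)$. Let $t$ lie between the minimum and maximum of $t_i(s,C)$, at distance more than a uniform $o(1)$ from both. By \eqref{cross} and the separation of the ranges, two covered alternatives have patterns at $s+\tau te$ that are consecutive along the order $\pi$ and differ in condition $i$. Their values of $\varphi$ differ, so this point belongs to the gap.

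For large $n$, the segments obtained in this way are disjoint. Integrating their lengths and using \eqref{area} gives
\[
v\ge2\sum_{j,\pi}\ \sum_{i\in J_j(\pi)}\int_{\Gamma_{j\pi}}\frac{w^i(s)}{|\nabla\mu^i(s)|}\,dA(s)-o(1).
\]
Put $\beta_{ji}=2\eta+\inf_{s\in\Gamma_j}w^i(s)/\sigma^i(s)$. Then
\[
v\ge\frac{1-\eta}{1+\eta}\,\Lambda(\lambda,\beta)-o_\eta(1)-o(1).
\]
Since $v<V^*$, inequality \eqref{dual} forces $\beta\notin\mathcal B$.

Let $C'$ be the convex hull of $C-x$. Log-concavity and symmetry give $\gamma_k(C')\le\gamma_k((C'-C')/2)$. Every $\xi\in(C'-C')/2$ satisfies $|h_\xi|\le w$. By the choices of $k$ and $d$,
\[
\gamma_k(C-x)\le\Prb[|h_\xi|\le w]\le\Prb\big[|G^i(s_j)|\le\beta_{ji}\text{ for all }j,i\big]+2\eta<1-\alpha-3\eta .
\]
This proves \eqref{few}.

\medskip\noindent\emph{Step 4: Averaging.}
Let $X_n\in\R^k$ have coordinates $\tau\sum_{t\le n}g_l(\epsilon_t)-\E[g_0g_l]$, where $\epsilon_t=Y_t-\mu$. Let $\phi_k$ be the standard Gaussian density. Expanding the cumulant generating function gives, uniformly in $\theta\in\Theta$ and in the data,
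\[
\frac{dP_\theta}{dP_0}=(1+o(1))\frac{\phi_k(X_n-\theta)}{\phi_k(X_n)} .
\]
The same expansion shows that $X_n-\theta$ converges in law to $\gamma_k$ under $P_\theta$, uniformly in $\theta$.

Let $E_\theta$ be the event that the regions cover the target of $P_\theta$ and have a gap of volume at most $v\tau$. Split $E_\theta$ according to whether $|X_n-\theta|_\infty\le L_0$. By Fubini's theorem and \eqref{few},
\[
\frac1{(2L)^k}\int_\Theta P_\theta(E_\theta)\,d\theta\le\eta+o(1)+(1+o(1))\,\frac{1-\alpha-3\eta}{(2L)^k}\ \E_{P_0}\bigg[\frac{1\{|X_n|_\infty\le L+L_0\}}{\phi_k(X_n)}\bigg].
\]
The expectation tends to $(2L+2L_0)^k$. So the upper limit of the left side is at most
\[
\eta+(1+\eta)(1-\alpha-3\eta)\le1-\alpha-\eta .
\]

Suppose that $\Prb[\vol(\Fm\setminus\Fp)>v\tau]\to0$ along a subsequence. The likelihood ratios of the $P_\theta$ with respect to the true law have uniformly bounded second moments. By the Cauchy--Schwarz inequality, the same probability tends to zero under $P_\theta$, uniformly over $\Theta$. Local honesty then gives $\liminf\inf_{\theta\in\Theta}P_\theta(E_\theta)\ge1-\alpha$ along the subsequence, which contradicts the bound on the average. \qed

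\end{document}
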